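\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\mm{{\mathfrak m}}
\newcommand\ww{{\mathbf w}}
\newcommand\ideal[1]{\langle #1 \rangle}
\DeclareMathOperator\id{id}

\begin{document}

\title[Uniform resolutions via base change]{Uniform resolutions over numerical \\ semigroup algebras via base change}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gomes, O'Neill, Sobieska, and Torres D\'avila gave an explicit free resolution of the field $\kk$ over a numerical semigroup algebra $\kk[S]$, and deduced that one sequence of symbolic matrices describes the minimal resolution for every $S$ interior to a given face of the Kunz cone.  We give short, self-contained proofs of both results.  The first reduces to a single homotopy identity.  For the second, we attach to the face one ring and one ideal, and show that a minimal resolution of that ideal specializes to a minimal resolution for each semigroup.  This argument uses neither the explicit resolution nor row and column operations.
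\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A submonoid $S$ of $\ZZ_{\ge 0}$ with finite complement is called a \emph{numerical semigroup}, and its least positive element $m$ is its \emph{multiplicity}.  Such a semigroup has at most $m$ minimal generators, and it has \emph{maximal embedding dimension} (MED) when this bound is attained.

Kunz~\cite{kunz} parametrized the numerical semigroups of multiplicity $m$ by integer points of a polyhedral cone $C_m$, and found that the Betti numbers of their toric ideals are constant on the relative interior of each face.  Braun, Gomes, Miller, O'Neill, and Sobieska~\cite{finite} lifted this from the Betti numbers to the matrices of a minimal free resolution.

Our subject is the counterpart for the infinite resolution of $\kk$ over $\kk[S]$, due to Gomes, O'Neill, Sobieska, and Torres D\'avila~\cite{infinite}.  Their main result has two parts.  An explicit complex, the \emph{infinite Ap\'ery resolution}, resolves $\kk$ and is minimal exactly when $S$ is MED \cite[Theorem~3.2]{infinite}; and the minimal resolution of $\kk$ has a uniform description on each face of $C_m$ \cite[Corollary~3.3]{infinite}.  They prove the first part by pairing off the terms of $\partial^2$ and then reducing cycles one term at a time.  For the second, they appeal to the proof of \cite[Theorem~4.4]{finite}, in which the explicit resolutions are minimized by row and column operations that are shown to depend only on the face.  Later work on particular families of semigroups includes~\cite{sally,reu}.

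This note derives both parts from the fact that $\kk[S]$ and its homogeneous maximal ideal $\mm$ are free over $\kk[t^m]$.  The field $\kk$ is not, so it pays to resolve $\mm$ instead.  In Section~\ref{sec:apery}, one identity shows both that the infinite Ap\'ery resolution is a complex and that it is exact.  The method is the classical one for bar resolutions~\cite{maclane}; the point is that it applies here (Remark~\ref{r:bar}).

The larger simplification comes in Section~\ref{sec:faces}, which is independent of Section~\ref{sec:apery}.  We treat the elements of the Ap\'ery set as functions of $S$, and so obtain a single ring for the whole face.  A minimal resolution is chosen once, over that ring, and is then evaluated at each $S$.  No nonminimal resolution is ever built, so there are no minimizations to compare.  Specializing a generic complex is an old technique~\cite{generic}, and similar rings occur in Tonini's work on abelian covers~\cite{tonini} (Remark~\ref{r:tonini}), but we have not seen either used for this purpose.  Section~\ref{sec:open} records two questions that the argument suggests.

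\section{Background and Setup}
\label{sec:background}

Let $\kk$ be a field, and let $S$ be a numerical semigroup of multiplicity $m \ge 2$.  For $i \in \ZZ_m$, let $a_i$ be the least \emph{positive} element of $S$ congruent to $i$ modulo $m$.  Thus $a_0 = m$, and $\{0, a_1, \ldots, a_{m-1}\}$ is the \emph{Ap\'ery set} of $S$.  The numbers
\[
b_{ij} = \tfrac{1}{m}(a_i + a_j - a_{i+j}), \qquad i, j \in \ZZ_m,
\]
are nonnegative integers, and $b_{ij} > 0$ whenever one of $i$, $j$, $i+j$ is zero.

The semigroup $S$ is MED if and only if every $b_{ij}$ is positive.  Indeed, if $b_{ij} = 0$, then $a_{i+j}$ is redundant in the generating set $\{a_0, \ldots, a_{m-1}\}$.  Conversely, if $a_k$ is a sum of positive elements of $S$ congruent to $i$ and $j$, then $a_{i+j} = a_k \ge a_i + a_j$, so $b_{ij} = 0$.

Let $R = \kk[S] \subseteq \kk[t]$, graded by $\deg t^n = n$.  Put $x_i = t^{a_i}$, $y = x_0$, and $\mm = \ideal{x_0, \ldots, x_{m-1}}$.  Then $x_ix_j = y^{b_{ij}}x_{i+j}$, and sorting exponents by their residues modulo $m$ gives
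\begin{equation}\label{eq:free}
R = \kk[y] \oplus \bigoplus_{i \ne 0} \kk[y]\,x_i
\qquad \text{and} \qquad
\mm = \bigoplus_{i \in \ZZ_m} \kk[y]\,x_i.
\end{equation}
A graded free resolution over $R$ is \emph{minimal} if all entries of its matrices lie in $\mm$.

The \emph{Kunz cone} $C_m \subseteq \RR_{\ge 0}^{m-1}$ is cut out by the inequalities $z_i + z_j \ge z_{i+j}$, where $i$, $j$, and $i + j$ are nonzero in $\ZZ_m$.  We say $S$ \emph{lies in} a face $F$ of $C_m$ if $(a_1, \ldots, a_{m-1})$ belongs to the relative interior of $F$.  The same inequalities are tight at all points of the relative interior, so \emph{the set of pairs $(i,j)$ with $b_{ij} = 0$ is the same for all $S$ lying in $F$}.  The proofs use nothing else about the cone.

\begin{example}\label{e:ray}
The semigroups lying in the ray through $(1, 2, \ldots, m-1)$ are those generated by $m$ and an integer $a > m$ with $a \equiv 1 \bmod m$.  For $1 \le i, j \le m-1$, we have $a_i = ia$, and $b_{ij}$ equals $0$, $a - 1$, or $a$ according as $i + j$ is less than, equal to, or greater than $m$.
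\end{example}

\section{The infinite Ap\'ery resolution via a homotopy}
\label{sec:apery}

We recall the construction from \cite[Definition~3.1]{infinite}.  Given a word $\ww = (w_1, \ldots, w_d)$ with letters in $\ZZ_m$, we obtain $\widehat\ww$ by deleting the last letter, $\ww r$ by appending the letter $r$, and $\tau_i\ww$ by replacing the two letters $w_i, w_{i+1}$ with their sum.

\begin{defn}\label{d:apery}
Let $F_d$ be the free $R$-module with a basis vector $e_\ww$ of degree $a_{w_1} + \cdots + a_{w_d}$ for each $\ww \in \ZZ_m^d$ with $w_2, \ldots, w_d \ne 0$.  Set $e_\ww = 0$ for all other words, and identify $F_0$ with $R$ by $e_\varnothing = 1$.  The \emph{infinite Ap\'ery resolution} $\mathcal F_\bullet$ consists of these modules and the homogeneous $R$-linear maps $\partial : F_d \to F_{d-1}$ given on basis vectors by
\[
\partial e_\ww = x_{w_d} e_{\widehat\ww} + \sum_{i=1}^{d-1} (-1)^{d-i} y^{b_{w_iw_{i+1}}} e_{\tau_i\ww}.
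\]
\end{defn}

\begin{thm}[{\cite[Theorem~3.2]{infinite}}]\label{t:apery}
The sequence $\mathcal F_\bullet$ is a graded free resolution of $\kk$ over $R$.  It is minimal exactly when $S$ is MED.
\end{thm}

\begin{proof}
Since $\partial e_r = x_r$, we may replace $F_0$ with $\mm$, set $\partial\mm = 0$, and show that
\[
0 \longleftarrow \mm \longleftarrow F_1 \longleftarrow F_2 \longleftarrow \cdots
\]
is an exact complex.  Using~\eqref{eq:free}, define a $\kk[y]$-linear map $h$ from each term to the next by $h(x_r) = e_r$ on $\mm$, and by
\[
h(e_\ww) = 0
\qquad \text{and} \qquad
h(x_r e_\ww) = e_{\ww r} \quad (r \ne 0)
\]
for basis vectors $e_\ww \in F_d$ with $d \ge 1$.  Then $h(x_r e_\ww) = e_{\ww r}$ for every word $\ww$ and every $r \in \ZZ_m$, as both sides vanish in the remaining cases.  So for a basis vector $e_\ww \in F_d$ with $d \ge 1$, and for $r \ne 0$, we find $h(\partial e_\ww) = e_\ww$ and
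\[
h(x_r \partial e_\ww)
= y^{b_{w_dr}} e_{\tau_d(\ww r)} + \sum_{i=1}^{d-1} (-1)^{d-i} y^{b_{w_iw_{i+1}}} e_{\tau_i(\ww r)}
= x_r e_\ww - \partial e_{\ww r}.
\]
Together with $\partial h(x_r) = x_r$ on $\mm$, these equalities say that
\begin{equation}\label{eq:homotopy}
\partial h + h \partial = \id.
\end{equation}

It follows that $\partial^2 h = \partial - \partial h \partial = h \partial^2$, and hence $\partial^2 e_\ww = \partial^2 h(\partial e_\ww) = h \partial^2(\partial e_\ww)$.  As $\partial^2$ is $R$-linear and vanishes on $\mm$, induction on $d$ gives $\partial^2 = 0$.  By~\eqref{eq:homotopy}, each cycle $f$ is the boundary of $h(f)$.

If $S$ is MED, then every $b_{ij}$ is positive, so all matrix entries lie in $\mm$.  Otherwise $b_{ij} = 0$ for some $i, j \ne 0$, and $\partial e_{ij} = x_j e_i - e_{i+j}$ has a unit coefficient.
\end{proof}

\begin{remark}\label{r:bar}
For $d \ge 1$, sending $e_\ww$ to $x_{w_1} \otimes \cdots \otimes x_{w_d} \otimes 1$ identifies $F_d$ with
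\[
\mm \otimes (R/\kk[y])^{\otimes (d-1)} \otimes R,
\]
where tensor products are over $\kk[y]$.  Thus $\mathcal F_{\ge 1}$ is the normalized bar resolution of $\mm$ over the $\kk[y]$-algebra $R$, which explains why only the first letter of a word may be zero.  The homotopy $h$, and its use in proving $\partial^2 = 0$, are standard for bar resolutions \cite[Chapter~X, \S 2]{maclane}.  The reduction of cycles in~\cite{infinite} can be read as subtracting $\partial h(f)$ from $f$ term by term.
\end{remark}

\section{Specialized resolutions via base change}
\label{sec:faces}

Fix a face $F$ of $C_m$, and let $\mathcal S$ be the set of numerical semigroups of multiplicity $m$ lying in $F$.  We assume $\mathcal S$ is nonempty, as otherwise there is nothing to prove.  The following definition repeats that of $\kk[y]$, $R$, and $\mm$, with exponents that are functions of $S$.

\begin{defn}\label{d:facering}
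For $i, j \in \ZZ_m$, let $\alpha_i : \mathcal S \to \ZZ_{\ge 0}$ send each semigroup to its element $a_i$, and let $\gamma_{ij} = \alpha_i + \alpha_j - \alpha_{i+j}$.  Let $\Sigma$ be the additive monoid of functions generated by the $\alpha_i$ and $\gamma_{ij}$, and let $T = \kk[\Sigma]$ be its $\Sigma$-graded monoid algebra, with basis $\{u^\sigma : \sigma \in \Sigma\}$.  Write $X_i = u^{\alpha_i}$ and $Y_{ij} = u^{\gamma_{ij}}$, and define a subalgebra and an ideal of $T$ by
\[
A = \kk[Y_{ij} : i, j \in \ZZ_m]
\qquad \text{and} \qquad
M = \ideal{X_0, \ldots, X_{m-1}}.
\]
For $S \in \mathcal S$, \emph{evaluation at $S$} is the $\kk$-algebra map $\varepsilon_S : T \to R$ given by $u^\sigma \mapsto t^{\sigma(S)}$.  It sends $X_i$ to $x_i$ and $Y_{ij}$ to $y^{b_{ij}}$, and so makes $\kk[y]$ an $A$-algebra.
\end{defn}

\begin{lemma}\label{l:facering}
Let $S \in \mathcal S$.
\begin{enumerate}
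\item[(a)]
If $\sigma \in \Sigma$ is nonzero, then $\sigma(S) > 0$.

\item[(b)]
Both $T$ and $M$ are free $A$-modules, and $\varepsilon_S$ induces isomorphisms
\[
T \otimes_A \kk[y] \cong R
\qquad \text{and} \qquad
M \otimes_A \kk[y] \cong \mm.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Whether $\gamma_{ij}(S) = mb_{ij}$ vanishes depends only on $F$.  So each generator of $\Sigma$ is either identically zero or everywhere positive, which gives~(a).

The identities $X_iX_j = Y_{ij}X_{i+j}$ and $X_0 = Y_{00} \in A$ yield
\[
T = A + \sum_{i \ne 0} A X_i
\qquad \text{and} \qquad
M = \sum_{i \in \ZZ_m} A X_i.
\]
These sums are direct, since the exponents occurring in $A$ are congruent to $0$ modulo $m$, and those in $AX_i$ to $i$.  Each summand is free of rank one, as $\Sigma$ is cancellative.  Finally, $\varepsilon_S$ carries the resulting $A$-bases to the $\kk[y]$-bases in~\eqref{eq:free}, which gives~(b).
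\end{proof}

\begin{thm}[{cf.\ \cite[Corollary~3.3]{infinite}}]\label{t:uniform}
There exist matrices $D_1, D_2, \ldots$, depending only on $F$ and $\kk$, in which each entry is a scalar times a product of the symbols
\[
y, \qquad x_i, \qquad y^{b_{ij}} \qquad (1 \le i, j \le m-1),
\]
and whose values at any $S \in \mathcal S$ are the differentials of a graded minimal free resolution of $\kk$ over $R = \kk[S]$.  In particular, the Betti numbers $\beta_d^R(\kk)$ are constant on $\mathcal S$.
\end{thm}

\begin{proof}
The ring $T$ is Noetherian.  Choosing an irredundant finite set of homogeneous generators for $M$, and then for each successive kernel, produces a $\Sigma$-graded free resolution
\begin{equation}\label{eq:universal}
0 \longleftarrow M \longleftarrow G_1 \longleftarrow G_2 \longleftarrow \cdots
\end{equation}
over $T$.  Let $D_d$ be the matrix of $G_d \to G_{d-1}$, where $G_0 = T \supseteq M$.  Each nonzero entry is homogeneous, so it has the form $cu^\sigma$ with $c \in \kk$.  Moreover $\sigma \ne 0$: for $d = 1$ because $1 \notin M$, and for $d > 1$ because a relation with a unit coefficient would make a generator redundant.  Write each such $u^\sigma$ as a product of the $X_i$ and $Y_{ij}$.  Since $Y_{0j} = Y_{j0} = X_0$, this expresses $D_d$ in the listed symbols, in such a way that its value at $S$ is $\varepsilon_S(D_d)$.

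Now fix $S \in \mathcal S$.  By Lemma~\ref{l:facering}(b), every term of~\eqref{eq:universal}, including $M$, is free over $A$.  Hence $G_1 \to M$ splits over $A$ and has projective kernel, the surjection of $G_2$ onto that kernel splits in turn, and so on.  Being split exact over $A$, the sequence stays exact under $- \otimes_A \kk[y]$.  By Lemma~\ref{l:facering}(b) again, the result is a free resolution of $\mm$ over $R$, so the matrices $\varepsilon_S(D_d)$ resolve $R/\mm = \kk$.  This resolution is graded, with a basis vector of degree $\sigma$ receiving degree $\sigma(S)$, and it is minimal by Lemma~\ref{l:facering}(a).
\end{proof}

\begin{remark}\label{r:statement}
The statement in~\cite{infinite} permits linear combinations of products, whereas Theorem~\ref{t:uniform} needs only one product per entry.  The symbols there are described as the entries of the infinite Ap\'ery resolution.  These include $y = \partial e_0$, although the displayed list omits it.  It cannot be dropped: for the semigroup generated by $2$ and $5$, the other symbols have values $t^5$ and $t^8$, which do not generate $\mm$.
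\end{remark}

\begin{example}\label{e:rayres}
Let $F$ be the ray in Example~\ref{e:ray}, and put $Y = Y_{1,m-1}$.  Then $X_i = X_1^i$ for $1 \le i \le m-1$, each $Y_{ij}$ with $i, j \ne 0$ is one of $1$, $Y$, $X_0Y$, and
\[
T \cong \kk[X_0, X_1, Y]/\ideal{X_1^m - X_0Y}.
\]
Over this hypersurface, $M = \ideal{X_0, X_1}$ is resolved by
\[
D_1 = \begin{bmatrix} X_0 & X_1 \end{bmatrix},
\quad
D_{2k} = \begin{bmatrix} X_1 & -Y \\ -X_0 & X_1^{m-1} \end{bmatrix},
\quad
D_{2k+1} = \begin{bmatrix} X_1^{m-1} & Y \\ X_0 & X_1 \end{bmatrix}
\]
for $k \ge 1$.  Evaluation replaces $X_0$, $X_1$, $Y$ with $y$, $x_1$, $y^{a-1}$.  When $m = 4$, this is the periodic resolution in \cite[Section~4]{infinite}.  Note that resolving $\kk$ over $T$ would give the wrong answer, since the homogeneous maximal ideal of $T$ needs three generators.
\end{example}

\begin{remark}\label{r:finite}
The same proof gives uniformity for the finite resolutions treated in \cite[Theorem~4.4]{finite}, with $y$ allowed as a symbol.  Resolve $T$ over the polynomial ring $A[\xi_1, \ldots, \xi_{m-1}]$, where $\xi_i$ has degree $\alpha_i$ and acts as $X_i$, again using irredundant homogeneous generators.  All modules involved are free over $A$, and all nonzero matrix entries have nonzero degree.  Applying $- \otimes_A \kk[y]$ therefore yields a minimal resolution of $R$ over $\kk[y, \xi_1, \ldots, \xi_{m-1}]$ for every $S \in \mathcal S$.
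\end{remark}

\begin{remark}\label{r:tonini}
Algebras with a basis indexed by a finite abelian group and multiplication $v_iv_j = \psi_{ij}v_{i+j}$ are the local models of abelian covers.  Tonini~\cite{tonini} studies such an algebra over the monoid ring generated by the vectors $e_i + e_j - e_{i+j}$.  The extension $A \subseteq T$ is a variant of this construction, restricted to one face and adapted to the convention $a_0 = m$.  Its fiber over the homogeneous maximal ideal of $A$ is $R/\ideal{y}$, the Artinian ring that Kunz~\cite{kunz} showed to depend only on $F$.
\end{remark}

\section{Open Problems}
\label{sec:open}

Theorem~\ref{t:uniform} replaces the resolutions of $\kk$ for all semigroups in a face with one syzygy computation, but like \cite[Corollary~3.3]{infinite}, it gives no closed formula.  An answer to the following would also settle \cite[Problem~6.1]{infinite}.

\begin{prob}
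Describe the minimal resolution of $M$ over $T$ directly from the set of pairs $(i,j)$ with $b_{ij} = 0$.
\end{prob}

The base change in the proof of Theorem~\ref{t:uniform} applies to every finitely generated graded $T$-module that is free over $A$.  This suggests an approach to \cite[Problem~6.6]{infinite}, which asks for further ideals with uniform resolutions.

\begin{prob}
Determine which monomial ideals of $T$ are free over $A$.
\end{prob}

\end{document}
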